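\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Computability of Abelian $p$-groups depends on $p$]{Computable presentability of Abelian $p$-groups depends on the prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Ulm's invariants classify the countable reduced Abelian $p$-groups in the same way for every prime. For lengths below $\omega^2$, a criterion of Khisamiev tells from the invariants alone whether the group has a computable copy, and it is an old problem to extend this criterion to greater lengths. We show that no criterion in terms of the invariants alone exists: at length $\omega^2$ the answer depends on the prime.

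In fact, the set of primes for which a given Ulm sequence is realized by a computable reduced group can be any hyperarithmetical set. The proof also shows that no Borel function converts $p$-groups into $q$-groups with the same invariants, although the two isomorphism relations turn out to be Borel bireducible.
\end{abstract}

\maketitle

\section{Introduction}

A structure theorem for a class usually has two halves. One says when two members are isomorphic, and the other says which values of the invariants occur. For countable reduced Abelian $p$-groups these are the theorems of Ulm and Zippin \cite{fuchs}, and neither is sensitive to $p$. If $u$ is the sequence of Ulm invariants of such a group for one prime, then for every prime $p$ there is exactly one countable reduced Abelian $p$-group $G_p(u)$ with these invariants. We call such a $u$ an \emph{Ulm sequence}.

For computable groups, the first half was treated by Calvert \cite{calvert}, who calculated the complexity of the isomorphism problem under a computable limit bound on the length. The second half asks for which $u$ the group $G_p(u)$ has a computable copy. For short sequences the answer is due to Khisamiev \cite{khis} and, independently, to Ash, Knight, and Oates \cite{ako}; see also \cite[\S5]{chkm}.

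\begin{thm}[Khisamiev; Ash -- Knight -- Oates]\label{khis}
Let $u$ be an Ulm sequence of length $\lambda<\omega^2$. Then $G_p(u)$ has a computable copy if and only if the following hold for each $i$:
\begin{enumerate}
\item The set $\{(k,m) \mid u(\omega\cdot i+k)\geq m\}$ is $\Sigma^0_{2i+2}$.
\item If $\omega\cdot(i+1)\leq\lambda$, there is a $\Delta^0_{2i+1}$ function $f(k,s)$, nondecreasing in $s$, whose limits $k^*=\lim_s f(k,s)$ are finite and satisfy $k^*\geq k$ and $u(\omega\cdot i+k^*)\neq0$.
\end{enumerate}
\end{thm}

The problem of extending this theorem, even to length $\omega^2$, goes back to the same papers; see the survey \cite{melnikov}. The closest earlier result is that of Downey, Melnikov, and Ng \cite{dmn}. Confirming a conjecture from \cite{ako}, they built a computable group of length $\omega^2$ for which the functions in (2) cannot be found uniformly in $i$. This disposes of the most obvious extension, but leaves room for a subtler one.

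Like the classical theorems, the conditions in Theorem \ref{khis} do not mention $p$. The standard way to build a group with given invariants is to build a tree, and a tree serves all primes at once. So it is natural to ask the following.

\begin{Q} Is there a condition on $u$ alone which says, at all lengths, whether $G_p(u)$ has a computable copy? \end{Q}

\begin{Q} Is there an effective, or at least a Borel, way to pass from a copy of $G_p(u)$ to a copy of $G_q(u)$? \end{Q}

Both answers are negative. Write $\cS(u)$ for the set of primes $p$ such that $G_p(u)$ has a computable copy. By Theorem \ref{khis}, below length $\omega^2$ this set is either empty or the set of all primes. This fails at the first opportunity.

\begin{thm}\label{main1}
Let $\cS$ be a set of primes which is arithmetical, or more generally $\Sigma^0_2$ in $\emptyset^{(\omega)}$. Then $\cS=\cS(u)$ for some Ulm sequence $u$ of length $\omega^2$.
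\end{thm}

For instance, some computable $2$-group has Ulm invariants which belong to no computable $3$-group, and the same holds with the primes exchanged. At greater lengths we can say exactly which sets occur, and the gap between two primes can be any computable number of jumps.

\begin{thm}\label{main2}
The sets $\cS(u)$ are exactly the hyperarithmetical sets of primes. Moreover, given such a set $\cS$ and a computable ordinal $\alpha$, we can choose $u$ so that $\cS(u)=\cS$ and, for $q\notin\cS$, the group $G_q(u)$ has no $\emptyset^{(\alpha)}$-computable copy.
\end{thm}

Our last result concerns the isomorphism problem in the setting of Friedman and Stanley \cite{fs}. For other work on torsion groups in that setting, see \cite{ct}.

\begin{thm}\label{main3}
Let $p\neq q$ be primes.
\begin{enumerate}
\item No Borel function from countable Abelian $p$-groups to countable Abelian $q$-groups preserves the Ulm invariants of all reduced groups.
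\item Nevertheless, the isomorphism relations on these two classes are Borel bireducible.
\end{enumerate}
\end{thm}

These theorems do not exclude a description of the computable groups in which $p$ appears as a parameter, and we do not give one. They show that such a description would have to use $p$ in an essential way.

The prime enters through a fact about finite vector spaces, proved in Section \ref{sec:comb}. In Section \ref{sec:one} we use it to defeat a single $q$-group within a single block of Ulm invariants. Section \ref{sec:omega2} stacks $\omega$ many blocks, Section \ref{sec:high} moves the result to higher levels, and Section \ref{sec:borel} proves Theorem \ref{main3}.

\section{Notation and Basic Facts on Abelian $p$-Groups}

All groups are countable and Abelian. For a $p$-group $G$, let $p^0G=G$ and $p^{\beta+1}G=p(p^\beta G)$, and take intersections at limits. The height $h(x)$ is the greatest $\beta$ with $x\in p^\beta G$, or $\infty$ if there is no greatest. We write $G[p^k]=\{x\mid p^kx=0\}$ and
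\[ P_\beta(G)=(p^\beta G)[p],\qquad u_\beta(G)=\dim P_\beta(G)/P_{\beta+1}(G). \]
The Ulm invariants $u_\beta$ are additive on direct sums, and $u_\beta(p^\alpha G)=u_{\alpha+\beta}(G)$. In a direct sum of cyclic groups, $u_k$ counts the summands $\Z(p^{k+1})$. The direct sum of $\omega$ copies of $G$ is $G^{(\omega)}$.

Let $D_p$ be the usual computable copy of $\Z(p^\infty)^{(\omega)}$. For $H\leq D_p$, let $p^{-k}H=\{x\in D_p\mid p^kx\in H\}$. Then $p^k(p^{-k}H)=H$, and $u_i(p^{-k}H)=0$ for $i<k-1$ because $p^{-k}H$ contains $D_p[p^k]$.

For an oracle $X$, an \emph{$X$-group} is an $X$-c.e.\ subgroup of some $D_p$. Since $D_p$ is divisible and of infinite rank, the union of an $X$-computable chain of finite $p$-groups can be embedded in it one step at a time. Hence a $p$-group has an $X$-computable copy if and only if it is isomorphic to an $X$-group. The index $i$ names the subgroup generated by the $i$th $X$-c.e.\ subset of $D_p$, and all claims of uniformity refer to these indices. Direct sums of uniform sequences of $X$-groups are uniformly isomorphic to $X$-groups. If $B$ is an $X$-group, then $p^\omega B$ is $\Pi^0_2$ in $X$, so $p^{\omega+4}B$ is uniformly an $X''$-group.

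\begin{lem}\label{finite}
Let $B$ be a $p$-group and $m\in\omega$. Every finite $F\leq B$ lies in a finite $F'\leq B$ such that $u_k(F')\leq u_k(B)$ for all $k<m$.
\end{lem}

\begin{proof}
For $k<m$, the invariant $u_k(G)$ of any $p$-group equals $u_k(G[p^{m+1}])$. The bounded group $B[p^{m+1}]$ is a direct sum of cyclic groups, so it has a finite direct summand $U$ containing $F[p^{m+1}]$. Take $F'=F+U$, and note that $F'[p^{m+1}]=U$.
\end{proof}

By $\liminf_j H_j$ we mean the set of elements lying in all but finitely many $H_j$.

\begin{lem}\label{approx}
From an index for an $X''$-group $H\leq D_p$, we can find a computable map $\sigma\mapsto H\langle\sigma\rangle$ from binary strings to finite subgroups of $D_p$ such that $H=\liminf_j H\langle X'{\restriction}j\rangle$.
\end{lem}

\begin{proof}
The usual true stage approximation (the ``hat trick'' \cite[Ch.~VIII]{soare}) gives an $X'$-computable sequence of finite sets such that each element of $H$ is in almost all of them, and infinitely many of them are subsets of $H$. The groups $H_i$ which they generate satisfy $H=\liminf_i H_i$. We may assume that $H_0=0$. Along a string $\sigma$, start with $H_0$. At each new bit, pass from $H_i$ to $H_{i+1}$ if the $j$ bits read so far compute $H_{i+1}$ within $j$ steps. Let $H\langle\sigma\rangle$ be the group reached at the end.
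\end{proof}

\section{Separating the Primes}\label{sec:comb}

\begin{prop}\label{comb}
From a prime $q$ we can compute a number $n\geq2$ with the following property. Let $\Gamma$ be a finite Abelian group of order prime to $q$, and let $a:\F_q^n\setminus\{0\}\to\Gamma\setminus\{0\}$ be any function. Then $\Gamma$ has a character $\chi$ such that every linear hyperplane of $\F_q^n$ contains some $x\neq0$ with $\chi(a(x))\neq1$.
\end{prop}

Coprimality is needed, as the identity map of $\F_q^n$ shows. By duality, the proposition implies that for $p\neq q$ no map $\F_p^n\to\F_q^n$ takes every basis to a basis. Barali\'c, Vavpeti\v{c}, and Vu\v{c}i\'c \cite[Theorem 4.1]{bvv} proved the corresponding statement for maps $\F_2^4\to\F_3^4$.

We use two theorems on a finite subset $\cA$ of an Abelian group \cite[Chs.~2 and 6]{taovu}. An \emph{additive quadruple} in $\cA$ is a solution of $a_1+a_2=a_3+a_4$. The Balog -- Szemer\'edi -- Gowers theorem says that if $\cA$ has at least $c|\cA|^3$ additive quadruples, then some $\cA'\subseteq\cA$ has $|\cA'|\geq|\cA|/K$ and $|\cA'+\cA'|\leq K|\cA'|$, where $K$ is a fixed polynomial in $1/c$. Pl\"unnecke's inequality then bounds the size of the $m$-fold sumset of $\cA'$ by $K^m|\cA'|$. The idea of applying such results to the graph of a function is taken from Gowers \cite{gowers}.

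\begin{proof}[Proof of Proposition \ref{comb}]
Let $\varepsilon=1/(8q)$, let $K$ correspond to $c=\varepsilon^4$, and let $\eta=\varepsilon^2K^{-q-2}$. Take $n>(\varepsilon\eta)^{-2}$. Write $U=\F_q^n$ and set $a(0)=0$. Let $U_1,\dots,U_m$ be the fibers of $a$ of size at least $\eta|U|$, so that $m\leq1/\eta$, and let $U_0$ be the rest of $U$.

We first show that the graph of $a{\restriction}U_0$ has fewer than $\varepsilon^4|U|^3$ additive quadruples. Otherwise $|U_0|\geq\varepsilon^2|U|$, and we obtain a subset $\cA'$ of the graph as above, with $|\cA'|\geq\varepsilon^2|U|/K$. Its $(q+1)$-fold sumset contains $(x,a(x)+qa(x'))$ whenever $(x,a(x))$ and $(x',a(x'))$ are in $\cA'$. Multiplication by $q$ is injective on $\Gamma$, so $a$ takes at most $K^{q+1}$ values on $\cA'$. One of them is then taken at least $\eta|U|$ times, contrary to the definition of $U_0$.

For a function $f:U\to\mathbb{C}$ and a linear functional $w$ on $U$, put $\hat f(w)=\E_x f(x)e^{-2\pi i w(x)/q}$, where $\E$ denotes the average. Let $f_\chi=\chi\circ a$, let $g_\chi=f_\chi\cdot1_{U_0}$, and let $\mu_\chi=\max_w|\hat g_\chi(w)|$. By orthogonality, $\E_\chi\sum_w|\hat g_\chi(w)|^4$ is $|U|^{-3}$ times the number of quadruples just estimated. Hence $\E_\chi\mu_\chi\leq\varepsilon$.

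By Parseval's identity, $\sum_{i\geq1}\sum_w|\widehat{1_{U_i}}(w)|^2\leq1$. So fewer than $n$ functionals $w$ have $|\widehat{1_{U_i}}(w)|>\varepsilon\eta$ for some $i\geq1$. Choose $x_0\neq0$ on which all of them vanish. Since $f_\chi$ is constant on each of $U_1,\dots,U_m$,
\begin{equation}\label{small}
|\hat f_\chi(w)|\leq\varepsilon+\mu_\chi\qquad\text{whenever }w(x_0)\neq0.
\end{equation}

Suppose the conclusion fails. Then for each $\chi$ there is $w_\chi\neq0$ such that $f_\chi=1$ on $\ker w_\chi$. Averaging over this kernel gives $\sum_{t\in\F_q}\hat f_\chi(tw_\chi)=1$. If $f_\chi(x_0)\neq1$, then $w_\chi(x_0)\neq0$, and \eqref{small} yields $|1-\hat f_\chi(0)|\leq(q-1)(\varepsilon+\mu_\chi)$. Therefore
\[ \E_\chi\big[(1-\re f_\chi(x_0))(1-\re\hat f_\chi(0))\big]\leq4(q-1)\varepsilon<\tfrac12. \]
On the other hand, orthogonality gives $\E_\chi[(1-\re\chi(\gamma))(1-\re\chi(\gamma'))]\geq1$ for all nonzero $\gamma,\gamma'\in\Gamma$. Take $\gamma=a(x_0)$ and $\gamma'=a(x)$, and average over $x$. This shows that the left side above is at least $1-q^{-n}\geq\frac12$, a contradiction.
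\end{proof}

\section{Diagonalization for Length $\omega+4$}\label{sec:one}

The following proposition is the main step. Parts (1) and (2) defeat one $q$-group. Part (3) lets later diagonalizations pass through the present block of invariants without changing it. It is a variant of the double jump inversion of Khisamiev used in \cite[\S4]{calvert}.

\begin{prop}\label{one}
Let $q$ be a prime and $B\leq D_q$ an $X$-group. There is a function $v:\omega+4\to\omega+1$ such that the following hold for every prime $p$:
\begin{enumerate}
\item $u_\beta(B)\neq v(\beta)$ for some $\beta<\omega+4$.
\item There is an $X$-group $C\leq D_p$ with $p^{\omega+4}C=0$ whose Ulm invariants are given by $v$.
\item For each $X''$-group $H\leq D_p$ there is an $X$-group $\Phi(H)\leq D_p$ such that $p^{\omega+4}\Phi(H)\simeq H$, and such that $v(\beta)=\omega$ for every $\beta<\omega+4$ with $u_\beta(\Phi(H))\neq0$.
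\end{enumerate}
Indices for $C$ and $\Phi(H)$ can be computed from $p$, $q$, and the given indices, independently of $X$, except that an index for $C$ requires one further bit of information when $p=q$.
\end{prop}

Here is the idea. An element of order $q$ can have height exactly $\omega$ only if all its $q$th roots have finite height, and a root can be left behind at height $r$ only if $u_r\neq0$. We make such values $r$ available one at a time, keeping the right to withdraw them. In our group and in $B$, each value is useful only to the elements outside one hyperplane of a certain $n$-dimensional space. Proposition \ref{comb} lets us serve each of our nonzero vectors infinitely often, while some nonzero vector of $B$ is served only finitely often.

We first describe a \emph{schedule}, which depends on $B$ but not on $p$ or $H$. The groups are built from it afterwards. Fix $n$ for $q$ as in Proposition \ref{comb}.

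\begin{dfn}
Let $R\subseteq\{0,\dots,s-1\}$. A group, or a sequence of invariants, \emph{fits} $(s,R)$ if $u_k=0$ for all $k\leq s$ outside $R$, and
\[ u_{s+1}\leq1,\qquad u_{s+2}\leq n-1,\qquad u_{s+3}=0. \]
\end{dfn}

\subsection*{The schedule}
Let $\Gamma=\bigoplus_{p\neq q}\F_p^n$, and let $\gamma_0,\gamma_1,\dots$ be a computable list of its nonzero elements in which each occurs infinitely often. Let $y_0,y_1,\dots$ list $D_q[q]$. Fix an $X$-computable enumeration $(X'_s)$ of $X'$ by finite sets. Call the nonzero vectors of $\F_q^n$ \emph{labels}, and order them linearly.

We keep a \emph{stack}, that is, a finite increasing sequence of earlier stages, each carrying a label. Its positions are numbered from $0$. To \emph{cut at $j$} is to delete the entries in positions greater than $j$. We also choose finite subgroups $B_0\leq B_0'\leq B_1\leq B_1'\leq\cdots$ of $B$. At the start the stack is empty and $B'_{-1}=0$. Stage $s$ has four steps.

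\smallskip
\emph{Step 1.} Say that $y_j$ is \emph{caught} now if it was not caught before, the stack has an entry $r$ in position $j$, and $y_j\in q^{r+1}B'_{s-1}$. Cut at each $j$ such that $y_j$ is caught now or $j$ enters $X'$ now. Let $R_s$ be the resulting stack.

\smallskip
\emph{Step 2.} For each label $x$, let $k_s(x)$ be the number of entries of $R_s$ with label $x$. Apply Proposition \ref{comb} to $a_s(x)=\gamma_{k_s(x)}$, obtaining a character $\chi_s$ of $\Gamma$. (Only finitely many summands $\F_p^n$ are involved, and $\chi_s$ is trivial on the others.) \emph{Announce} $(s,R_s)$. Search for a finite $B_s\leq B$ which fits $(s,R_s)$ and contains both $B'_{s-1}$ and the elements enumerated into $B$ within $s$ steps.

\smallskip
\emph{Step 3.} Let $W_s=P_{s+1}(B_s)/P_{s+3}(B_s)$, a space of dimension at most $n$. If $s>0$, then $u_s(B_s)=0$ and $u_{s+2}(B_{s-1})=0$, so
\begin{equation}\label{incl}
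P_s(B_{s-1})\subseteq P_{s+1}(B_s),\qquad P_{s+2}(B_{s-1})\subseteq P_{s+3}(B_s).
\end{equation}
Thus inclusion induces a map $W_{s-1}\to W_s$. Choose a linear surjection $\pi_s:\F_q^n\to W_s$, taking the composite of $\pi_{s-1}$ with this map whenever that composite is onto.

The vectors $x$ with $\pi_s(x)\in P_{s+2}(B_s)/P_{s+3}(B_s)$ form a subspace of codimension at most $1$. Choose in it a label $x_s$ with $\chi_s(a_s(x_s))\neq1$. Delete all entries whose labels are greater than $x_s$, and call the resulting stack $R'_s$. \emph{Announce} $(s,R'_s)$. Search for a finite $B'_s\leq B$ which contains $B_s$ and fits $(s,R'_s)$.

\smallskip
\emph{Step 4.} Put $s$ on top of the stack, with label $x_s$.

\smallskip
This procedure is computable in $X$. Labels are nondecreasing along the stack, so every deletion removes a final segment. We say that the schedule \emph{stalls} if some search never ends. In that case Lemma \ref{finite} shows that $B$ does not fit the last announcement. If the schedule does not stall, then $B=\bigcup_sB_s$.

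\begin{lem}\label{stack}
Suppose the schedule does not stall. Then each position $j$ eventually holds a permanent entry $r_j$, and the following hold:
\begin{enumerate}
\item $R'_{r_j}=\{r_0,\dots,r_{j-1}\}$ and $X'_{r_j}{\restriction}j=X'{\restriction}j$.
\item Almost all $r_j$ have the same label $x^*$.
\item For each nonzero $\gamma\in\Gamma$ there are infinitely many $j$ with $\chi_{r_j}(\gamma)\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Go to a stage after which the positions below $j$ hold permanent entries and Step 1 never cuts below $j$. From then on, position $j$ is occupied at the end of every stage. Its entry can be deleted only in Step 3, and it is then replaced by one with a smaller label. So it settles.

Part (1) holds because $r_j$ is never deleted. Part (2) holds because there are finitely many labels and they are nondecreasing. For (3), let $j_0$ be least such that $r_{j_0}$ has label $x^*$, and let $j\geq j_0$. Step 3 of stage $r_j$ deletes no entry with label $x^*$, so $k_{r_j}(x^*)=j-j_0$. Hence $\chi_{r_j}(\gamma_{j-j_0})\neq1$.
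\end{proof}

\begin{lem}\label{defeat}
If the schedule does not stall, then $u_\omega(B)<n$.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{union}
P_\omega(B)=\bigcup_sP_{s+1}(B_s).
\end{equation}
The inclusion from right to left follows from \eqref{incl}. If $y_j\in P_\omega(B)$, then $y_j$ is caught at some stage $s$, because position $j$ settles. Let $r$ be the entry in position $j$ at that moment. Then $R_s$ has no member above $r$, so $y_j\in P_{r+1}(B_s)=P_{s+1}(B_s)$.

\begin{claim}\label{high}
If $y\in P_{r_j+2}(B_{r_j})$ for all $j\geq i$, then $y\in P_{\omega+1}(B)$.
\end{claim}

Choose $c\in q^{r_i+1}B_{r_i}$ with $qc=y$. It suffices to show that $c\in q^{r_j+1}B'_{r_j}$ for all $j\geq i$. Assume this for $j$, and let $r=r_{j+1}$. There is $d\in q^{r+1}B_r$ with $qd=y$, and then $c-d\in P_{r_j+1}(B'_r)$. Since $B'_r$ fits $(r,\{r_0,\dots,r_j\})$, this subgroup equals $P_{r+1}(B'_r)$. So $c\in q^{r+1}B'_r$, and the claim follows.

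By \eqref{incl} and the claim, $P_{s+3}(B_s)\subseteq P_{\omega+1}(B)$ for every $s$. So there are compatible maps $W_s\to P_\omega(B)/P_{\omega+1}(B)$, and by \eqref{union} their images increase to the whole space. Suppose that $u_\omega(B)\geq n$. Since $\dim W_s\leq n$, these maps are isomorphisms for all large $s$. The same is then true of the maps $W_{s-1}\to W_s$ and of the $\pi_s$, and $\pi_s$ is obtained from $\pi_{s-1}$ by composition. Hence a single element $y\notin P_{\omega+1}(B)$ represents $\pi_s(x^*)$ for all large $s$. But $x_{r_j}=x^*$ for all large $j$, and so $y\in P_{r_j+2}(B_{r_j})$ for all large $j$. This contradicts Claim \ref{high}.
\end{proof}

We can now define $v$. If the schedule does not stall, let
\[ v(\beta)=\begin{cases}\omega&\text{if $\beta$ is some $r_j$, or $\beta=\omega+3$,}\\ n&\text{if }\beta=\omega,\\ 0&\text{otherwise.}\end{cases} \]
If it stalls with last announcement $(s,R)$, let
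\[ v(\beta)=\begin{cases}\omega&\text{if $\beta\in R$, or $s+4\leq\beta<\omega$, or $\beta=\omega+3$,}\\ 1&\text{if }\beta=s+1,\\ n-1&\text{if }\beta=s+2,\\ 0&\text{otherwise.}\end{cases} \]
Part (1) of Proposition \ref{one} holds in the first case by Lemma \ref{defeat}. It holds in the second because $v$ fits $(s,R)$ and $B$ does not.

\subsection*{The groups}
Fix a prime $p$, write $D=D_p$, and let $D^k$ be the sum of the first $k$ coordinates of $D$. We build a group $A(E,H)$, where $H\leq D$ is an $X''$-group and $E$ is either $0$ or $\Z(p^\infty)^n$.

If $E\neq0$, assume for now that $p\neq q$. Identify $E[p]$ with the summand $\F_p^n$ of $\Gamma$, and let $\Lambda_s$ be a hyperplane of $E[p]$ on which $\chi_s$ is trivial. If $E=0$, let $\Lambda_s=0$. Put
\[ V_s=\{z\in E\mid p^{s+2}z\in\Lambda_s\}. \]
Then $V_s\subseteq E[p^{s+3}]\subseteq V_{s+1}$. When $E\neq0$, we have $V_s\simeq\Z(p^{s+2})\oplus\Z(p^{s+3})^{n-1}$.

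We construct a chain of finite groups. At the announcement $(s,R)$, the current group will be
\begin{equation}\label{form}
F=\bigoplus_{r\in R}L_r\ \oplus\ N,\qquad N=V_s\oplus D^k[p^{s+5}]\leq E\oplus D,
\end{equation}
where $k\geq s$ and each $L_r$ is a nonzero finite direct sum of copies of $\Z(p^{r+1})$. Thus $F$ fits $(s,R)$. We start from $0$ and use three kinds of embeddings.

\smallskip
\emph{Enlarging.} We may replace $N$ by a larger finite subgroup of $E\oplus D$, using the inclusion.

\smallskip
\emph{Pushing.} When $s$ is put in position $j$ of the stack, let $F_s$ and $N_s$ denote the current $F$ and $N$, and let
\[ K_s=\{(z,d)\in N_s\mid pz\in\Lambda_s\text{ and }p^4d\in H\langle X'_s{\restriction}j\rangle\}, \]
in the notation of Lemma \ref{approx}. This subgroup contains $p^{s+1}N_s$. So we can choose $L_s$ of the required form and a homomorphism $\psi_s:N_s\to L_s$ with kernel $K_s$. Add the summand $L_s$, using the embedding $(l,m)\mapsto(l,\psi_s(m),m)$.

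\smallskip
\emph{Popping.} Suppose that $N$ has the form in \eqref{form} and we must remove the top summand $L_r$. Using new coordinates of $D$, choose a finite sum $J$ of copies of $\Z(p^{s+5})$ and an embedding $\iota:L_r\to J$. Since $J$ is an injective $\Z/p^{s+5}\Z$-module, the map $\iota\psi_r:N_r\to J$ extends to some $\tilde\psi:N\to J$. Replace $L_r\oplus N$ by $N\oplus J$, which is the new $N$, using the embedding
\[ (y,m)\mapsto m+\iota(y)-\tilde\psi(m). \]
Note that this sends $(\psi_r(m),m)$ to $m$ for every $m\in N_r$.

\smallskip
We push in Step 4. Just before each announcement, we enlarge $N$ to the form in \eqref{form}, and then pop the newly deleted entries, beginning at the top. Each of the three operations preserves the following property.
\begin{itemize}
\item[$(*)$] For each $r$ in the current stack $R$, the composite embedding of $F_r$ into the current group is $(l,m)\mapsto\big(l,(\psi_t(m))_{t\in R,\,t\geq r},m\big)$.
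\end{itemize}

\begin{lem}\label{limit}
Suppose the schedule does not stall, and let $A$ be the direct limit of the chain. Then $p^\omega A\simeq E[p]\oplus p^{-4}H$. For finite $k$, we have $u_k(A)\neq0$ if and only if $k$ is some $r_j$.
\end{lem}

\begin{proof}
By $(*)$, the group $A$ is the direct limit of the groups $F_{r_j}=L_{r_0}\oplus\dots\oplus L_{r_{j-1}}\oplus N_{r_j}$ under the maps $(l,m)\mapsto(l,\psi_{r_j}(m),m)$. The coordinate projections define homomorphisms $A\to E\oplus D$ and $A\to L_{r_j}$. The latter are retractions, so $u_{r_j}(A)\neq0$. For any other finite $k$, we have $P_k(F_{r_j})=P_{k+1}(F_{r_j})$ for all large $j$, and so $u_k(A)=0$.

Let $(l,m)\in F_{r_i}$. If this element has infinite height in $A$, then its projections to the bounded groups $L_{r_j}$ vanish. That is, $l=0$ and $m\in K_{r_j}$ for all $j\geq i$. Conversely, under these conditions its image in each later $F_{r_j}$ is $(0,m)$. It then has infinite height, because $\bigcup_jN_{r_j}=E\oplus D$ is divisible. So the projection to $E\oplus D$ maps $p^\omega A$ isomorphically onto $\liminf_jK_{r_j}$.

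By Lemma \ref{stack}(3), $\liminf_j\Lambda_{r_j}=0$. By Lemmas \ref{stack}(1) and \ref{approx}, $\liminf_jH\langle X'_{r_j}{\restriction}j\rangle=H$. Hence $\liminf_jK_{r_j}=E[p]\oplus p^{-4}H$.
\end{proof}

We still have to provide for a stall. The schedule for the zero $q$-group never stalls. Applying the construction to that schedule with $E=0$, we uniformly obtain an $X$-group $A^0\leq D$ with $p^\omega A^0\simeq p^{-4}H$. Let
\[ T_s=p^{-(s+5)}A^0\ \oplus\ \bigoplus_{k\geq s+5}\Z(p^k)^{(\omega)}. \]
Then $u_k(T_s)=0$ for $k\leq s+3$, the other finite invariants of $T_s$ are $\omega$, and $p^\omega T_s\simeq p^{-4}H$.

Return to the schedule for $B$. While a search at stage $s$ is running, enumerate a new copy of $T_s$ as an additional direct summand. If the search ends, abandon this copy. Split the finite group generated so far into cyclic summands, and put these in a \emph{reserve}. Just before each announcement $(s,R)$, remove from the reserve every cyclic group of order at most $p^{s+5}$, and embed it in a new coordinate of $D^k[p^{s+5}]$, increasing $k$. For $F$ this is only an enlargement, so $(*)$ is unaffected. Let $A(E,H)$ be the direct limit of the whole process. It is uniformly isomorphic to an $X$-group.

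If the schedule does not stall, every member of the reserve is eventually absorbed into $F$, so Lemma \ref{limit} describes $A(E,H)$. If it stalls at $(s,R)$, then $A(E,H)$ is the direct sum of the group \eqref{form}, finitely many cyclic groups of order greater than $p^{s+5}$, and $T_s$.

\begin{proof}[Proof of Proposition \ref{one}]
Part (1) was proved above. Let
\[ \Phi(H)=A(0,H),\qquad C=A(\Z(p^\infty)^n,0)\oplus A(0,0)^{(\omega)}. \]
Recall that $p^{-4}H$ has $u_0=u_1=u_2=0$, that $p^4(p^{-4}H)=H$, and that $p^{-4}0\simeq\Z(p^4)^{(\omega)}$. Comparing the two descriptions of $A(E,H)$ with the two cases in the definition of $v$, we obtain (3) for all $p$ and (2) for $p\neq q$.

For (2) with $p=q$, the further bit says whether the schedule stalls. If it does, use arbitrary hyperplanes $\Lambda_s$. If it does not, use $\Lambda_s=0$ throughout. The group \eqref{form} then still has $u_k=0$ for $k\leq s$ outside $R$, and $\liminf_j\Lambda_{r_j}=0$, so the proof of Lemma \ref{limit} is unchanged.
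\end{proof}

\section{Dependence on the Prime for Length $\omega^2$}\label{sec:omega2}

We prove Theorem \ref{main1} relative to an arbitrary oracle.

\begin{thm}\label{rel1}
Let $\cS$ be a set of primes which is $\Sigma^0_2$ in $X^{(\omega)}$. There is an Ulm sequence $u$ of length $\omega^2$ such that $G_p(u)$ has an $X$-computable copy for each $p\in\cS$, while for $q\notin\cS$ no $X$-computable $q$-group $B$ has $u_\beta(B)=u(\beta)$ for all $\beta<\omega^2$.
\end{thm}

\begin{proof}
Let $X_e=X^{(2e)}$ and $\theta_e=(\omega+4)\cdot e$. Then $\theta_{e+1}=\theta_e+\omega+4$ and $\sup_e\theta_e=\omega^2$.

There is a set of pairs $(q,i)$, c.e.\ in $X^{(\omega)}$, which contains all pairs with $q\notin\cS$ and only finitely many pairs for each $q\in\cS$. Define $(q_e,i_e)$ as follows. Run the enumeration of this set for $e$ steps, stopping early if it consults a column of $X^{(\omega)}$ beyond the $e$th. Take the first pair enumerated which has not yet been used. If there is none, let $q_e$ be the $e$th prime and let $i_e=0$. Then $(q_e,i_e)$ is uniformly computable from $X_e$, every pair $(q,i)$ with $q\notin\cS$ is listed, and each $p\in\cS$ equals $q_e$ for only finitely many $e$.

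Let $B^e\leq D_{q_e}$ be the $X$-group with index $i_e$. Then $q_e^{\theta_e}B^e$ is uniformly an $X_e$-group. Apply Proposition \ref{one} to it, with oracle $X_e$. This gives a function $v_e$ and, for each $p$, a group $C_e$ and an operator $\Phi_e$. Put $u(\theta_e+\beta)=v_e(\beta)$ for $\beta<\omega+4$. By part (1) of the proposition, the invariants of $B^e$ differ from $u$ somewhere below $\theta_{e+1}$. This proves the assertion about $q\notin\cS$.

For any prime $p$, consider
\[ G=\bigoplus_{m\in\omega}\Phi_0\Phi_1\cdots\Phi_{m-1}(C_m). \]
This makes sense because $\Phi_e$ takes $X_{e+1}$-groups to $X_e$-groups. Applying $p^{\theta_{m+1}}$ to the $m$th summand gives $0$, so $p^{\omega^2}G=0$. Also,
\[ p^{\theta_e}G\simeq C_e\oplus\bigoplus_{m>e}\Phi_e\cdots\Phi_{m-1}(C_m). \]
By parts (2) and (3), the invariants of this group below $\omega+4$ are given by $v_e$. Hence $G\simeq G_p(u)$. Since each $v_e$ is nonzero, $u$ has length $\omega^2$.

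Finally, let $p\in\cS$. The constructions at level $e$ have oracle $X_e$, and so can compute $(q_e,i_e)$ for themselves. Only finitely many levels need a further bit. So the summands of $G$ are uniformly $X$-groups, and $G$ has an $X$-computable copy.
\end{proof}

\section{Dependence on the Prime for Higher Lengths}\label{sec:high}

We now place the sequence just constructed above a long initial segment of infinite invariants. For this we need an oracle which is strong enough to find $q^\delta B$ for every opposing group $B$, and weak enough to be coded into $\delta$ levels of our own group. We obtain it as the path of a tree. As usual, the rank of a node is $\rk\sigma=\sup(\rk\tau+1)$, taken over the children $\tau$ of $\sigma$, and it is $\infty$ if $\sigma$ lies on an infinite path. The parent of $\sigma$ is written $\sigma^-$.

\begin{lem}\label{tree}
Let $Y$ be hyperarithmetical in $Z$. There are a $Z$-computable limit ordinal $\delta$, a $Z$-computable tree $\Theta$, and a path $f\geq_TY\oplus Z$ through $\Theta$, such that
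\begin{enumerate}
\item every node of $\Theta$ off $f$ has rank less than $\delta$, and
\item for every prime $q$ and every $Y$-group $B\leq D_q$, the subgroup $q^\delta B$ is computable in $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $(Y\oplus Z)'$ is hyperarithmetical in $Z$, so it is computable from the unique path $g$ of some $Z$-computable tree $\Theta_0\subseteq\omega^{<\omega}$. By $\Sigma^1_1$ bounding, the nodes off $g$ have ranks below some $Z$-computable ordinal $\delta_0$. (See \cite{sacks} for both facts.) Let $\delta=\omega^\lambda$, where $\lambda>\delta_0$ is a $Z$-computable limit ordinal. Then $\delta_0+\omega^2\cdot(\mu+1)+\omega<\delta$ for all $\mu<\delta$.

Code the disjoint union of all $Y$-groups, over all primes and indices, by natural numbers. Write $c\prec b$ if $c$ and $b$ belong to the same group $B\leq D_q$ of this union and $qc=b$. This relation is computable in $g$. In this proof, let $h(b)$ be the minimum of $\delta$ and the height of $b$ in its group, with $h(b)=0$ for numbers that code no element. There is a function $w$ such that the following hold.
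\begin{itemize}
\item[(i)] If $c\prec b$ and $h(b)<\delta$, then $h(c)<h(b)$.
\item[(ii)] For $\beta<h(b)$, the value $w(b,\beta)$ is the least $c\prec b$ with $h(c)\geq\beta$. For all other $\beta<\delta$, it is $0$.
\end{itemize}

Code ordinals using a $Z$-computable copy of $\delta+1$. A node of $\Theta$ is a triple $(\tilde g,\tilde h,\tilde w)$ of strings of the same length $m$, regarded as a guess at initial segments of $(g,h,w)$. We require that $\tilde g\in\Theta_0$, and that $\tilde h$ and $\tilde w$ violate no instance of (i) or (ii), given the facts about $\prec$ which $\tilde g$ computes within $m$ steps. Then $f=(g,h,w)$ is a path, and (2) is clear.

For (1), a node which has left $g$ has rank below $\delta_0$. Call a node \emph{$\mu$-wrong} if for some $b$ we have $\tilde h(b)\neq h(b)$ and the smaller of these values is $\mu$. We show by induction on $\mu<\delta$ that such a node has rank below $\delta_0+\omega^2\cdot(\mu+1)$. Let $\kappa=\delta_0+\omega^2\cdot\mu$. Nodes which have left $g$, or are $\mu'$-wrong for some $\mu'<\mu$, have rank below $\kappa$.

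Suppose that $\tilde h(b)=\mu<h(b)$. Fix $c\prec b$ with $h(c)\geq\mu$. By (i), all extensions beyond a fixed length which stay on $g$ have $\tilde h(c)<\mu$. So our node has rank below $\kappa+\omega$.

Suppose instead that $h(b)=\mu<\tilde h(b)$. Consider any extension long enough to specify $c=\tilde w(b,\mu)$. By (ii), all sufficiently long further extensions which stay on $g$ have $c\prec b$ and $\tilde h(c)\geq\mu>h(c)$. So this extension has rank below $\kappa+\omega$, and our node has rank below $\kappa+\omega\cdot2$. This completes the induction.

Finally, suppose that $\tilde w(b,\beta)\neq w(b,\beta)$. By (ii), all sufficiently long extensions which stay on $g$ are mistaken either about whether $h(b)>\beta$, or about whether $h(c)\geq\beta$ for some $c\leq\tilde w(b,\beta)$. Each is therefore $\mu$-wrong for some $\mu\leq\beta$. So our node has rank below $\delta_0+\omega^2\cdot(\beta+1)+\omega<\delta$.
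\end{proof}

\begin{lem}\label{lift}
With $\delta$ and $f$ as in Lemma \ref{tree}, let $H\leq D_p$ be an $f$-group. There is a $Z$-computable $p$-group $G$ such that $p^\delta G\simeq H$ and $u_\beta(G)=\omega$ for all $\beta<\delta$.
\end{lem}

\begin{proof}
For $\sigma\in\Theta$, let $H^\sigma$ be the finite group generated by the first $|\sigma|$ steps of the enumeration of $H$, run with oracle $\sigma$. Let $H_\emptyset=0$ and $H_\sigma=\{x\in H^\sigma\mid px\in H_{\sigma^-}\}$. These groups increase along branches, and their union along $f$ is $H$.

Enlarge the tree by attaching to each $\sigma\in\Theta$ the \emph{side nodes} $(\sigma,\tau,\beta_1,\dots,\beta_m)$. Here $m\geq1$, the node $\tau\in\Theta$ extends $\sigma$ by $m$ places, and $\delta>\beta_1>\dots>\beta_m$. The parent of such a node is $(\sigma,\tau^-,\beta_1,\dots,\beta_{m-1})$, or $\sigma$ if $m=1$. Assign to it the group $p^{-m}H_\sigma$. Its rank is at most $\beta_m$, and at most the rank of $\tau$ in $\Theta$. So the old nodes keep their ranks, and all nodes off $f$ still have rank below $\delta$. Every node $\nu$ now carries a group $H_\nu\leq D_p$, uniformly $Z$-computable, and $pH_\nu\subseteq H_{\nu^-}\subseteq H_\nu$ unless $\nu$ is the root.

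Let $G^*$ be the quotient of $\bigoplus_\nu H_\nu$ which identifies each $x\in H_{\nu^-}$ with its copy in $H_\nu$. Summing coordinates defines a homomorphism $G^*\to D_p$, so the groups along $f$ generate a copy of $H$ in $G^*$. We identify this copy with $H$.

The word problem of $G^*$ is computable in $Z$. Given a formal sum, take a deepest node $\nu$ in its support. If the coordinate at $\nu$ lies in $H_{\nu^-}$, move it to $\nu^-$ and repeat. If not, the element is nonzero, since summing the coordinates at $\nu$ and its descendants defines a homomorphism $G^*\to D_p/H_{\nu^-}$.

If $\tau$ lies on $f$, then every element at $(\sigma,\tau,\beta_1,\dots,\beta_m)$ has height at least $\beta_m$. This follows by induction on $\beta_m$, since the element has a $p$th root at each child. Hence $H\subseteq p^\delta G^*$.

For $\nu$ off $f$, let $G_\nu$ be formed in the same way as $G^*$ from the groups $H_\rho/H_{\nu^-}$, where $\rho$ ranges over $\nu$ and its descendants. The image of $H_\nu$ in $G_\nu$ is killed by $p$. The quotient of $G_\nu$ by this image is the direct sum of the $G_{\nu'}$ over the children $\nu'$ of $\nu$. By induction, $p^{\rk\nu+1}G_\nu=0$. Now $G^*/H$ is the direct sum of the $G_\nu$ such that $\nu$ is off $f$ and $\nu^-$ is on $f$. Therefore $p^\delta(G^*/H)=0$, and $p^\delta G^*=H$.

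To obtain $G$, add to $G^*$ a $Z$-computable reduced group of length $\delta$ with all invariants below $\delta$ infinite. The sum of $\omega$ copies of the group given by the tree of descending sequences in $\delta$ will do \cite{rogers}.
\end{proof}

\begin{thm}\label{rel2}
Let $Y$ and a set $\cS$ of primes be hyperarithmetical in $Z$. There is an Ulm sequence $u$ of infinite length such that $G_p(u)$ has a $Z$-computable copy for each $p\in\cS$, while for $q\notin\cS$ no $Y$-computable $q$-group has Ulm invariants $u$.
\end{thm}

\begin{proof}
We may assume that $\cS\leq_TY$. Take $\delta$ and $f$ from Lemma \ref{tree}, and let $u'$ be given by Theorem \ref{rel1} with oracle $f$. Put $u(\beta)=\omega$ for $\beta<\delta$ and $u(\delta+\beta)=u'(\beta)$. For $p\in\cS$, apply Lemma \ref{lift} to $G_p(u')$. If $q\notin\cS$ and a $Y$-group $B\leq D_q$ had invariants $u$, then $q^\delta B$ would be an $f$-computable group with invariants $u'$, which is impossible.
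\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{rel2}, with $Z=\emptyset$ and $Y=\emptyset^{(\alpha)}$, realizes every hyperarithmetical $\cS$ in the required way. Conversely, suppose that $\cS(u)$ is nonempty, and fix a computable reduced group $G$ with invariants $u$. Its length $\lambda$ is a computable ordinal. Then $p\in\cS(u)$ if and only if there is a computable $p$-group $B$ with $p^\lambda B=0$ and $u_\beta(B)=u_\beta(G)$ for all $\beta<\lambda$. The computable infinitary formulas of \cite[\S3]{calvert} express this condition on $B$ at a fixed hyperarithmetical level, uniformly in $p$. So $\cS(u)$ is hyperarithmetical.
\end{proof}

\section{Isomorphism Problems for Different Primes}\label{sec:borel}

We now work in the standard Borel spaces of groups with universe $\omega$.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
Let $\Psi$ be a Borel function from $p$-groups to $q$-groups. There are an oracle $Z$ and a $Z$-computable ordinal $\alpha$ such that $\Psi(G)\leq_T(G\oplus Z)^{(\alpha)}$ for all $G$. Apply Theorem \ref{rel2} with $\cS=\{p\}$ and $Y=Z^{(\alpha)}$, and let $G$ be a $Z$-computable copy of $G_p(u)$. Then $\Psi(G)$ is a $Y$-computable $q$-group, so its invariants are not $u$.
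\end{proof}

A reduction is free to record the invariants in other places, and this is enough to avoid the obstruction.

\begin{proof}[Proof of Theorem \ref{main3}(2)]
We associate with a $p$-group $G$, not necessarily reduced, a countable family of trees, each tagged with a number.

For each subspace $V\leq G[p]$ of finite dimension $n\geq1$, we take a tree with tag $2n$. Its nodes are the finite sequences of moves starting from the multiset $V\setminus\{0\}$. A move replaces one member $x$ by a finite, possibly empty, multiset of elements $y$ with $py=x$. As for the multiset ordering \cite{dm}, the rank of a position is the natural sum of the ordinals $\omega^{h(x)}$ over its members, or $\infty$ if some $h(x)=\infty$. Indeed, every move lowers this sum, and moves on a member of least height lower it by as little as we please. So $u_\alpha(G)\geq n$ if and only if some tree with tag $2n$ has rank $\omega^\alpha\cdot(p^n-1)$.

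For each $n\geq1$, we also take one tree with tag $2n+1$. The children of its root are the independent $n$-tuples from $G[p]$, and the children of a tuple are its tuples of $p$th roots. This tree is well founded if and only if the divisible part of $G$ has rank less than $n$. By Ulm's theorem, then, $G$ is determined by the set $I(G)$ of pairs $(k,\rho)$ such that some well-founded tree with tag $k$ has rank $\rho$.

Now stretch each tree. Replace each edge by $\omega$ many edges, the $m$th subdivided by $2m$ new nodes, with each leading to its own stretched copy of the subtree at the child. A node of rank $\rho$ acquires rank $\omega\cdot\rho$. Join all the stretched trees to a common root, placing $2k+1$ new nodes between the root and each tree with tag $k$. Let $\Psi(G)$ be the $q$-group generated by the nodes of the resulting tree, where the root is $0$ and $qx$ is the parent of $x$.

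In a group presented in this way, $u_\beta\neq0$ if and only if some node of rank $\beta$ is a child of the root, has a parent of rank greater than $\beta+1$, or has a sibling of rank $\beta$ \cite{ch,rogers}. In our tree, a node of odd rank is either a child of the root or an only child. Therefore
\[ u_{\omega\cdot\rho+2k+1}(\Psi(G))\neq0\iff(k,\rho)\in I(G). \]
So $\Psi(G)\simeq\Psi(G')$ implies $G\simeq G'$. The converse holds because the construction uses only the group structure of $G$. The map $\Psi$ is clearly Borel, and exchanging $p$ and $q$ gives the reduction in the other direction.
\end{proof}

\end{document}
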